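# The quantum Goldman bracket on the torus is the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson and Picken expressed the commutator of two quantum Wilson loops on the torus as a sum over their intersection points. The earlier proofs evaluate that sum using signed areas, Pick's theorem and geometric series, in several cases. We give a short proof that needs none of these. The intersections cut the first loop into $N$ equal pieces, so its holonomy is a power $X^N$. The formula is then the Leibniz rule for $[X^N,Y]$, term by term.

## 1. The theorem

We work in the setting of [1]. For $u,v\in\mathbb R^2$ write $u\wedge v=u_1v_2-u_2v_1$.

**Holonomies.** Let $r_1,r_2$ be operators whose commutator $[r_1,r_2]=h$ is a scalar, and put $q^x=e^{hx}$ for real $x$. In [1], $h=-i\hbar\sqrt{-\Lambda}/4$, but any $h\in\mathbb C$ is allowed here. Set

$$
E(v)=e^{v_1r_1+v_2r_2},\qquad U(v)=\begin{pmatrix}E(v)&0\\0&E(-v)\end{pmatrix}.
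$$

As usual, the commutation relation is taken in its Weyl form $E(u)E(v)=q^{u\wedge v/2}E(u+v)$. Concretely, one may take $r_1=h\,d/d\xi$ and $r_2=\xi$ acting on entire functions. Then $E(v)f(\xi)=e^{v_2\xi+hv_1v_2/2}f(\xi+hv_1)$, and the Weyl relation follows by substitution. Since $(-u)\wedge(-v)=u\wedge v$, it gives

$$
U(u)U(v)=q^{u\wedge v/2}\,U(u+v)=q^{u\wedge v}\,U(v)U(u). \tag{1}
$$

A piecewise linear (PL) path $p$ from $0$ to a point of $\mathbb Z^2$ represents a loop on the torus $\mathbb R^2/\mathbb Z^2$. If its successive segments are the vectors $w_1,\dots,w_n$, its *holonomy* and *Wilson loop* are

$$
U_p=U(w_1)\cdots U(w_n),\qquad T(p)=\operatorname{tr}U_p .
$$

A vector $a\in\mathbb Z^2$ also denotes the straight path $t\mapsto ta$, $0\le t\le 1$.

**Intersections.** Let $a,b\in\mathbb Z^2$ with $a\wedge b\neq0$, and let $c=\gcd(b_1,b_2)\ge 1$ be the multiplicity of the loop $b$. The preimage of this loop in the plane is $\mathbb Rb+\mathbb Z^2$. So the set of intersections, listed along $a$, is

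$$
a\,\sharp\, b=\{\,ta \;:\; 0\le t<1,\ \ ta\in\mathbb Rb+\mathbb Z^2\,\}.
$$

Each has the same *intersection number*

$$
\epsilon=c\cdot\operatorname{sgn}(a\wedge b).
$$

For $Q=ta$ in $a\,\sharp\,b$, the *rerouted path* $aQb^{\pm1}$ follows $a$ to $Q$, goes around $b$ forwards or backwards, and then finishes $a$. Its segments are $ta,\ \pm b,\ (1-t)a$.

These are the conventions of [1, §5.4 and §6]. If $a$ passes several times through an intersection point on the torus, each passage gives its own rerouting. The multiplicity of $b$ goes into $\epsilon$.

**Theorem** (quantum Goldman bracket, Nelson–Picken). *For all $a,b\in\mathbb Z^2$ with $a\wedge b\ne0$, primitive or not,*

$$
[T(a),T(b)]=\sum_{Q\in a\sharp b}\Big((q^{\epsilon}-1)\,T(aQb)+(q^{-\epsilon}-1)\,T(aQb^{-1})\Big). \tag{2}
$$

This quantizes Goldman's bracket for $SL(2,\mathbb R)$ [6]. If $a\wedge b=0$, there are no transversal intersections, and $T(a)$ commutes with $T(b)$ by the Weyl relation.

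## 2. Earlier proofs and what is new

The argument in [1, §5.4], repeated in [3], evaluates the two sides of (2) separately. The left side is computed in closed form. For the right side, a cut-and-reglue argument and Pick's theorem show that, for primitive loops, consecutive reroutings enclose unit area. The areas are converted into powers of $q$, and a geometric series is summed. The two signs of $a\wedge b$, non-primitive $a$ and non-primitive $b$ are discussed separately.

In [2] the authors noted that a full proof, covering non-primitive loops in particular, was still lacking. They supplied one in [4, §§3.1, 4.1–4.3], and it is the simplest complete proof I know of. It labels the intersections by lattice points of a parallelogram, counts these by Pick's theorem, and computes the area phase of each rerouting. It then sums the phases with four versions of a "quantum Pick formula", according to sign and primitivity.

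**What is new is the proof in §3.** It does not evaluate either side of (2). It identifies the summands of (2) with the terms of a Leibniz expansion, and it treats all signs and multiplicities at once. Its only inputs are the Weyl relation and Bézout's identity.

Expanding a commutator one crossing at a time is a familiar idea in skein theory; see Turaev [7] and, on the torus, Morton and Samuelson [8, §3.1]. Step 2 below is an algebraic counterpart of that idea, though no skein theory is used. The identity $U+U^{-1}=(\operatorname{tr}U)I$ in Step 3 is the usual one for $SL_2$, and is noted for these matrices in [5].

## 3. Proof of the theorem

Put $N=|a\wedge b|/c$. This is a positive integer, and $a\wedge b=N\epsilon$.

**Step 1. The intersections cut $a$ into $N$ equal pieces.** The linear form $v\mapsto v\wedge b$ has kernel $\mathbb Rb$. By Bézout's identity it maps $\mathbb Z^2$ onto $c\mathbb Z=\epsilon\mathbb Z$. Hence

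$$
ta\in\mathbb Rb+\mathbb Z^2\iff t\,(a\wedge b)\in\epsilon\mathbb Z\iff tN\in\mathbb Z .
$$

So $a\,\sharp\,b$ consists of the points $Q_k=\frac kN a$ for $0\le k<N$.

**Step 2. Apply the Leibniz rule.** Put $X=U(a/N)$ and $Y=U(\pm b)$, with either sign. By (1),

$$
X^k=U\big(\tfrac kN a\big),\qquad XY=q^{\pm\epsilon}\,YX .
$$

Thus $U(a)=X^N$, and the holonomy of $aQ_kb^{\pm1}$ is, by definition, $X^kYX^{N-k}$. The Leibniz rule, which is a telescoping sum, gives

$$
[X^N,Y]=\sum_{k=0}^{N-1}X^k\,(XY-YX)\,X^{N-1-k}
=\sum_{k=0}^{N-1}(q^{\pm\epsilon}-1)\,X^kYX^{N-k}.
$$

In other words,

$$
[U(a),U(\pm b)]=\sum_{Q\in a\sharp b}(q^{\pm\epsilon}-1)\,U_{aQb^{\pm1}} . \tag{3}
$$

**Step 3. Add the two signs and take the trace.** By the definition of $U$, we have $U(b)+U(-b)=T(b)I$. So the two left sides of (3) add up to the matrix $[U(a),T(b)I]$. Its trace is

$$
[E(a),T(b)]+[E(-a),T(b)]=[T(a),T(b)].
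$$

The traces of the two right sides of (3) add up to the right side of (2). ∎

**Example.** For $a=(1,2)$ and $b=(2,1)$ we have $N=3$ and $\epsilon=-1$. With $Y=U(b)$, Step 2 reads

$$
X^3Y-YX^3=(q^{-1}-1)\,(YX^3+XYX^2+X^2YX).
$$

The three words on the right are the reroutings at $(0,0)$, $(\tfrac13,\tfrac23)$ and $(\tfrac23,\tfrac43)$. These are the points $P,R,Q$ of the worked example in [1, §5.4].

## 4. The companion formulas

Two further formulas accompany (2) in [1]. Neither was used above. We include their short, standard proofs so that every form of the result in [1] is covered.

**The closed form.** Put $d=a\wedge b$. By (1),

$$
[U(a),U(\pm b)]=\pm(q^{d/2}-q^{-d/2})\,U(a\pm b).
$$

Adding and taking the trace as in Step 3 gives

$$
[T(a),T(b)]=(q^{d/2}-q^{-d/2})\big(T(a+b)-T(a-b)\big). \tag{4}
$$

This is the commutator form of the Frohman–Gelca product-to-sum formula [9]. The right sides of (2) and (4) are therefore equal, which is the equivalence of the two quantizations in [1, 4].

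**The area phases.** Let $p,p'$ be PL paths from $0$ to the same point $a$. Write $p-p'=\partial\sum_\alpha n_\alpha\Delta_\alpha$, with integers $n_\alpha$ and positively oriented triangles $\Delta_\alpha$. The *signed area* between the paths is $S(p,p')=\sum_\alpha n_\alpha\operatorname{area}(\Delta_\alpha)$. The area-phase relation of [1, §2] is

$$
U_p=q^{S(p,p')}\,U_{p'} . \tag{5}
$$

*Proof.* Let $\theta=\frac12(x\,dy-y\,dx)$, and let $0=P_0,\dots,P_n=a$ be the vertices of $p$. By (1),

$$
U(P_{j-1})\,U(P_j-P_{j-1})=q^{P_{j-1}\wedge P_j/2}\,U(P_j).
$$

The exponent is the integral of $\theta$ along the segment from $P_{j-1}$ to $P_j$. By induction $U_p=q^{\int_p\theta}\,U(a)$, and likewise for $p'$. Green's theorem on each triangle gives $\int_p\theta-\int_{p'}\theta=S(p,p')$. ∎

This is the usual lifting of plane paths to the Heisenberg group (compare [5]), and it allows the paths to intersect themselves.

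Finally, take $p'$ to be the straight path $a$ in (5). Taking traces gives $\operatorname{tr}U_p=q^{S(p,a)}\,T(a)$. The right side is the definition of $T(p)$ in [1], and the left side is the definition used here and in [2, 4]. The two definitions agree, so (2) is exactly the formula stated in [1].
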